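\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\title[Smooth numbers and Farey fractions]{Diophantine approximation with smooth numbers via Farey fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be irrational and let $C>120$. We give a short proof that
\[\|n\alpha\|<n^{-5/14+6/C}\]
for infinitely many integers $n$ with no prime factor above $(\log n)^C$. The choice $C=1500$ recovers the theorem of Nath and Rahaman, which allows every exponent below $6/17$. The proof rests on a variance estimate for Farey fractions with smooth denominators. Its only deep input is Weil's bound for Kloosterman sums.
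\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and previous results}
For irrational $\alpha$, the inequality $\|n\alpha\|<1/n$ has infinitely many solutions by Dirichlet's theorem, $\|x\|$ being the distance between $x$ and $\mathbb{Z}$. If the prime factorisation of $n$ is constrained, one asks instead for which $\theta$ the inequality
\begin{equation}\label{eq:problem}
\|n\alpha\|<n^{-\theta}
\end{equation}
can still be solved infinitely often.

For primes, Heath-Brown and Jia \cite{HBJ} brought Kloosterman sums into the problem and obtained every $\theta<16/49$, and Matom\"aki \cite{Mat} reached $\theta<1/3$. Irving \cite{Irv} extended the method of Heath-Brown and Jia past $1/3$, obtaining $\theta<8/23$ for products of two primes.

Our concern is with \emph{$y$-smooth} integers, those whose prime factors are all at most $y$. Yau \cite{Yau} obtained $\theta<1/3$ for $y=n^{\eps}$, and Baker \cite{Bak} obtained $\theta<1/3-2/(3C)$ for $y=(\log n)^C$ with $C>2$. Building on Irving's work, Nath and Rahaman \cite[Theorem 1]{NR} showed that every $\theta<6/17$ is admissible for $y=(\log n)^C$ with $C$ large.

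\subsection{Main result}
We give a simpler proof of the theorem of Nath and Rahaman, in a slightly stronger form.

\begin{thm}\label{thm:main}
Let $\alpha$ be irrational and let $C>120$. Then infinitely many positive integers $n$ are $(\log n)^C$-smooth and satisfy
\[\|n\alpha\|<n^{-5/14+6/C}.\]
\end{thm}

\begin{re}
We have $5/14-6/17=1/238>6/1500$. So for each $0<\theta\leq 6/17$, the inequality \eqref{eq:problem} has infinitely many solutions $n$ that are $Y$-smooth for every $Y\geq(\log n)^{1500}$. This contains \cite[Theorem 1]{NR}, with the absolute constant $C=1500$.
\end{re}

The simplification comes from the choice of what to count. In \cite{NR}, the number $\alpha$ is replaced by a fraction $a/q$ and smooth numbers are counted in residue classes modulo $q$. Here we count the Farey fractions with smooth denominator that lie near a real number $x$, and show that this count is non-zero at $x=m\alpha$ for some smooth $m$. The count is a periodic function of $x$, and Parseval's identity bounds its variance at once. As a result we need no Type I estimates, no geometry of numbers, and no matching of main terms in a dispersion sum. Coprimality to $q$ never arises, so an elementary lower bound replaces the saddle-point estimates for smooth numbers.

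Several ingredients are inherited. Passing from a second moment over $m$ to Kloosterman fractions is the strategy of \cite{HBJ, Irv, NR}. Estimating those fractions by factoring a smooth number, applying the Cauchy--Schwarz inequality and using Weil's bound is the idea of \cite[Theorem 3]{NR}. We keep the average over numerators inside the square, a familiar device (see, for instance, \cite{BC}), and this accounts for the gain from $6/17$ to $5/14$. The Fourier analysis of Farey fractions by M\"obius inversion is classical; compare \cite{BZ}.

\subsection{Notation} We use the following conventions.
\begin{itemize}
\item The letter $\eps$ denotes an arbitrarily small positive number, which may change from one occurrence to the next. Implied constants may depend on $\eps$, on $C$, and on the function $\phi$ fixed in Section \ref{sec:setup}.
\item The M\"obius, divisor and Euler functions are $\mu$, $\tau$ and $\varphi$. The number of $y$-smooth positive integers up to $x$ is $\Psi(x,y)$.
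\item We put $e(x)=e^{2\pi i x}$. In $e(b\overline{v}/s)$, the bar denotes inversion modulo $s$.
\item For $F$ of period $1$ we write $\widehat F(h)=\int_0^1F(x)e(-hx)\,dx$, and for compactly supported $\psi$ we write $\widehat\psi(\xi)=\int_{\mathbb{R}}\psi(t)e(-\xi t)\,dt$.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:setup} derives Theorem \ref{thm:main} from a variance estimate, Theorem \ref{thm:variance}. Section \ref{sec:prelim} contains three standard lemmas, and Section \ref{sec:kloos} bounds an average of Kloosterman sums. Theorem \ref{thm:variance} is proved in Section \ref{sec:variance}.

\section{Set-up and proof of Theorem \ref{thm:main}}\label{sec:setup}

Put $\eta=6/C$, so that $\eta<1/20$. By Dirichlet's theorem, there are arbitrarily large $q$ with $|\alpha-a/q|\leq q^{-2}$ for some $a$ coprime to $q$. Take a large such $q$, and define $N, W, \Delta, y$ by
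\begin{equation}\label{eq:parameters}
q=N^{9/5+4\eta},\qquad W=N^{\eta},\qquad \Delta=\frac{W}{N^2},\qquad y=\big(\tfrac12\log q\big)^C.
\end{equation}
Let $\mc S$ be the set of $y$-smooth integers in $[1,N]$, and let
\[\mc F=\{b/s\colon b\in\mathbb{Z},\ s\in\mc S,\ (b,s)=1\}.\]
Fix an infinitely differentiable function $\phi\geq0$, supported in $[0,1]$, with integral $1$. The function
\[F(x)=\sum_{r\in\mc F}\phi\Big(\frac{x-r}{\Delta}\Big)\]
has period $1$ and mean value
\[\lambda=\Delta\sum_{s\in\mc S}\varphi(s)\leq W.\]

\begin{thm}\label{thm:variance}
With the notation above,
\[\sum_{1\leq m\leq q/2}\big(F(m\alpha)-\lambda\big)^2\ll qWN^{\eps}.\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:variance}]
Lemma \ref{lem:smooth} below gives $\#\mc S\gg N^{1-1/C-\eps}$. Since $\varphi(s)\gg s^{1-\eps}$ and $\sum_{s\in\mc S}s\geq\frac12(\#\mc S)^2$, it follows that $\lambda\gg WN^{-2/C-\eps}$. By Theorem \ref{thm:variance},
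\[\#\{1\leq m\leq q/2\colon F(m\alpha)=0\}\ll \frac{qWN^\eps}{\lambda^2}\ll qN^{-2/C+\eps}.\]
By Lemma \ref{lem:smooth} again, the interval $(\sqrt q,q/2]$ contains $\gg q^{1-1/C-\eps}$ integers that are $y$-smooth. As $9/5+4\eta<2$, the second count exceeds the first when $\eps$ is small and $q$ is large. Hence $F(m\alpha)\neq0$ for some $y$-smooth $m\in(\sqrt q,q/2]$, and so $|m\alpha-b/s|\leq\Delta$ for some $b\in\mathbb{Z}$ and $s\in\mc S$.

The integer $n=ms$ is $y$-smooth and satisfies $\sqrt q<n<N^{14/5+4\eta}$. In particular $y<(\log n)^C$. Since $(5/14-\eta)(14/5+4\eta)<1-\eta$, we also have
\[\|n\alpha\|\leq s\Delta\leq N^{-(1-\eta)}<n^{-5/14+\eta}.\]
Letting $q\to\infty$ produces infinitely many such $n$.
\end{proof}

\subsection{Proof sketch of Theorem \ref{thm:variance}}
This outline is only a guide to Section \ref{sec:variance}. Let $G=(F-\lambda)^2$. The average of $G(m\alpha)$ over $m\leq q/2$ is controlled by the Fourier coefficients $\widehat G(h)$ with $\|h\alpha\|<1/q$. Parseval's identity gives $\widehat G(0)\ll WN^\eps$. The frequencies beyond $N^2$ are negligible, and fewer than $N^{1/5}$ others remain. For these we expand $F^2$ as a sum over pairs of nearby fractions $b/u$, $b'/v$. The determinant $w=bv-b'u$ is at most $W$ in size, and for coprime $u,v$ we have $b\equiv w\overline v\pmod u$. So the phase $e(-hb/u)$ equals $e(-hw\overline v/u)$, and Theorem \ref{thm:kloos} supplies the cancellation we need.

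\section{Preliminaries}\label{sec:prelim}

\subsection{An auxiliary result on smooth numbers}

\begin{lem}\label{lem:smooth}
If $x$ is large and $y\asymp(\log x)^C$, then $\Psi(x,y)\gg x^{1-1/C-\eps}$.
\end{lem}

\begin{proof}
Let $k=\lfloor\log x/\log y\rfloor$. A product of $k$ primes up to $y$ is at most $x$, so $\Psi(x,y)\geq\pi(y)^k/k!\geq(\pi(y)/k)^k$. Since $k\ll y^{1/C}$, Chebyshev's bound $\pi(y)\gg y/\log y$ gives $\pi(y)/k\geq y^{1-1/C-\eps}$ for large $x$. Now use $y^k>x/y$.
\end{proof}

\subsection{Elementary bounds}
We use freely the divisor bound $\tau(n)\ll n^\eps$. For an integer $b\neq0$ and $K\geq1$, we also have
\begin{equation}\label{eq:gcd}
\sum_{k\leq K}\frac{(b,k)}{k}\leq\sum_{d\mid b}\ \sum_{j\leq K/d}\frac1j\ll(|b|K)^\eps.
\end{equation}

\begin{lem}\label{lem:bohr}
The set $\mc B=\{h\in\mathbb{Z}\colon 0<|h|\leq N^2,\ \|h\alpha\|<1/q\}$ satisfies
\[\#\mc B\ll N^2/q=N^{1/5}W^{-4}.\]
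\end{lem}

\begin{proof}
Consider a block of integers $h=h_0+j$ with $0\leq j<q$. If $\|h\alpha\|<1/q$, then $\|h_0\alpha+ja/q\|<2/q$. The $q$ points $h_0\alpha+ja/q$ are equally spaced modulo $1$, so this holds for at most four $j$. Since $q\leq N^2$, we can cover $\mc B$ by $O(N^2/q)$ blocks.
\end{proof}

\subsection{Exponential sum bounds}
For integers $j,b$ and $s\geq1$, Weil's bound \cite[Corollary 11.12]{IK} states that
\[S(j,b;s):=\sum_{\substack{v\bmod s\\(v,s)=1}}e\Big(\frac{jv+b\overline v}{s}\Big)\quad\text{satisfies}\quad|S(j,b;s)|\leq\tau(s)(j,b,s)^{1/2}s^{1/2}.\]

\begin{lem}\label{lem:weil}
For integers $b$ and $s\geq1$, and real $V\geq1$,
\[\sum_{\substack{1\leq v\leq V\\(v,s)=1}}e\Big(\frac{b\overline v}{s}\Big)\ll s^{1/2+\eps}+V\frac{(b,s)}{s}.\]
\end{lem}

\begin{proof}
By orthogonality, the sum equals
\[\frac1s\sum_{-s/2<j\leq s/2}S(j,b;s)\sum_{1\leq v\leq V}e(-jv/s).\]
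The Ramanujan sum $S(0,b;s)$ has absolute value at most $(b,s)$, which gives the second term. For $j\neq0$ the inner sum is $O(s/|j|)$. By Weil's bound and \eqref{eq:gcd}, these $j$ contribute $\ll s^{1/2+\eps}\sum_{1\leq j\leq s}(j,s)/j\ll s^{1/2+\eps}$.
\end{proof}

\section{An estimate for averages of Kloosterman sums}\label{sec:kloos}

We keep $N$, $y$ and $\mc S$ as in Section \ref{sec:setup}. In particular $y\ll N^\eps$.

\begin{thm}\label{thm:kloos}
Let $\mc C$ be a set of $Z\leq N^{1/5}$ integers $c$ with $0<|c|\leq N^3$. For $u\in\mc S$ and $c\in\mc C$, let $f_{u,c}\colon[1,N]\to\mathbb{C}$ have supremum norm and total variation $O(1)$, uniformly in $u$ and $c$. Then
\[T:=\sum_{v\leq N}\bigg|\sum_{\substack{u\in\mc S\\(u,v)=1}}\sum_{c\in\mc C}f_{u,c}(v)\,e\Big(\frac{c\overline v}{u}\Big)\bigg|\ll Z^{1/2}N^{19/10+\eps}.\]
\end{thm}

\begin{proof}
Put $L=N^{1/5}$ and $K=yN^{4/5}$. Write each $u\in\mc S$ as $u=k\ell$, where $\ell$ is the largest divisor of $u$ not exceeding $L$. Then $k\leq K$. Indeed, if $k$ has a prime factor $p$, then $\ell y\geq\ell p>L$, so $k<yN/L$. Let $\mc L_k\subseteq[1,L]$ be the set of $\ell$ that occur with a given $k$.

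Move the sum over $k$ outside the absolute value, apply the Cauchy--Schwarz inequality in $(k,v)$, and expand the square. This gives
\[T^2\leq KN\sum_{k\leq K}\ \sum_{\ell,\ell'\in\mc L_k}\ \sum_{c,c'\in\mc C}\bigg|\sum_{\substack{v\leq N\\(v,k\ell\ell')=1}}f_{k\ell,c}(v)\overline{f_{k\ell',c'}(v)}\,e\Big(\frac{b\overline v}{k\ell\ell'}\Big)\bigg|,\]
where $b=c\ell'-c'\ell$. We fix $(c,c',\ell,\ell')$ and sum over $k$.

If $b=0$, then $\ell$ divides $c\ell'\neq0$, and $c'$ is determined by $c,\ell,\ell'$. So there are $\ll ZLN^\eps$ such quadruples. For each of them the sum over $k$ is trivially $\ll KN\ll N^{9/5+\eps}$.

There are at most $Z^2L^2$ quadruples with $b\neq0$. For these we remove the weights by partial summation and apply Lemma \ref{lem:weil}, noting that $(b,k\ell\ell')\leq(b,k)\ell\ell'$. By \eqref{eq:gcd}, the sum over $k$ is
\[\ll\sum_{k\leq K}\Big(K^{1/2}LN^\eps+N\frac{(b,k)}{k}\Big)\ll(K^{3/2}L+N)N^\eps\ll N^{7/5+\eps}.\]
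Altogether $T^2\ll N^{9/5+\eps}\big(ZN^2+Z^2N^{9/5}\big)\ll ZN^{19/5+\eps}$.
\end{proof}

\section{Proof of Theorem \ref{thm:variance}}\label{sec:variance}

\subsection{Reduction to Fourier coefficients}
Let $G=(F-\lambda)^2$. The tent function has the Fourier series
\[q\max\big(0,1-q\|x\|\big)=\sum_{m\in\mathbb{Z}}\omega_m e(mx),\qquad \omega_m=\Big(\frac{\sin(\pi m/q)}{\pi m/q}\Big)^2,\quad\omega_0=1.\]
Since $G\geq0$, and $\omega_m\gg1$ for $1\leq m\leq q/2$, expanding $G$ in its Fourier series gives
\[\sum_{1\leq m\leq q/2}G(m\alpha)\ll\sum_{m\in\mathbb{Z}}\omega_mG(m\alpha)\leq q\sum_{\|h\alpha\|<1/q}|\widehat G(h)|.\]

Distinct points of $\mc F$ are at least $N^{-2}$ apart, so an interval of length $\Delta$ contains $O(W)$ of them. Hence $G^{(j)}\ll_jW^2\Delta^{-j}$, and integration by parts gives $\widehat G(h)\ll_jW^2(|h|\Delta)^{-j}$. Fixing $j\geq2+2/\eta$, we obtain $\sum_{|h|>N^2}|\widehat G(h)|\ll N^2W^{2-j}\leq1$. With $\mc B$ as in Lemma \ref{lem:bohr}, it therefore suffices to prove that
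\begin{equation}\label{eq:goal}
\widehat G(0)+\sum_{h\in\mc B}|\widehat G(h)|\ll WN^\eps.
\end{equation}

\subsection{The zero frequency and the diagonal terms}
For $n\geq1$, put $\gamma_n=\sum_{j\colon jn\in\mc S}\mu(j)$. Then $|\gamma_n|\leq N/n$, and $\gamma_n=0$ unless $n\in\mc S$. If a rational number $r$ has denominator $s$ in lowest terms, then
\begin{equation}\label{eq:mobius}
\sum_{n\colon nr\in\mathbb{Z}}\gamma_n=\sum_{\substack{t\in\mc S\\ s\mid t}}\ \sum_{j\mid t/s}\mu(j)=1_{\mc S}(s)=1_{\mc F}(r).
\end{equation}
In other words, a sum over $\mc F$ is a sum over all fractions $b/n$, reduced or not, with weight $\gamma_n$.

For $\psi\in\{\phi,\phi^2\}$, let $F_\psi(x)=\sum_{r\in\mc F}\psi((x-r)/\Delta)$, so that $F=F_\phi$. For $h\neq0$, the identity \eqref{eq:mobius} gives
\begin{equation}\label{eq:linear}
\widehat{F_\psi}(h)=\Delta\widehat\psi(h\Delta)\sum_{r\in\mc F\cap[0,1)}e(-hr)=\Delta\widehat\psi(h\Delta)\sum_{n\mid h}n\gamma_n\ll\frac{\Delta N|h|^\eps}{1+|h|\Delta}.
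\end{equation}
By Parseval's identity,
\[\widehat G(0)=\sum_{h\neq0}|\widehat F(h)|^2\ll\Delta N^{2+\eps}=WN^\eps,\]
as required in \eqref{eq:goal}. For the other frequencies, write
\[G=\lambda^2-2\lambda F+F_{\phi^2}+E,\qquad E(x)=\sum_{\substack{r,r'\in\mc F\\ r\neq r'}}\phi\Big(\frac{x-r}{\Delta}\Big)\phi\Big(\frac{x-r'}{\Delta}\Big).\]
By \eqref{eq:linear} and $\lambda\leq W$, we have $\widehat G(h)=\widehat E(h)+O(W^2N^{-1+\eps})$ for $h\in\mc B$. These errors sum to $O(1)$ by Lemma \ref{lem:bohr}. It remains to show that $\sum_{h\in\mc B}|\widehat E(h)|\ll WN^\eps$.

\subsection{The off-diagonal terms}
Unfolding the integral and substituting $x=r+\Delta t$, we get
\[\widehat E(h)=\Delta\sum_{r\in\mc F\cap[0,1)}\ \sum_{\substack{r'\in\mc F\\ r'\neq r}}g_h\Big(\frac{r-r'}{\Delta}\Big)e(-hr),\qquad g_h(z)=\int_{\mathbb{R}}\phi(t)\phi(t+z)e(-h\Delta t)\,dt.\]
The function $g_h$ vanishes for $|z|\geq1$, and $g_h,g_h'\ll1$ uniformly in $h$.

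Apply \eqref{eq:mobius} to both $r$ and $r'$. Write the two denominators as $du$ and $dv$ with $(u,v)=1$, so that
\[r=\frac{b}{du},\qquad r'=\frac{b'}{dv},\qquad \frac{r-r'}{\Delta}=\frac{w}{duv\Delta}=:z,\qquad\text{where } w=bv-b'u\neq0.\]
Here $0\leq b<du$ and $b'\in\mathbb{Z}$, and the weight is $\gamma_{du}\gamma_{dv}$. A non-zero term has $du,dv\in\mc S$ and $|z|<1$. Hence it has $u,v\in\mc S$ and $d|w|<N^2\Delta=W$.

Given $d,u,v,w$, the numerator $b$ runs over the $d$ integers in $[0,du)$ with $b\equiv w\overline v\pmod u$, and each of them determines $b'$. Summing over these $b$ gives
\[\sum_b e\Big(\frac{-hb}{du}\Big)=\begin{cases}d\,e\Big(\dfrac{-(hw/d)\overline v}{u}\Big)&\text{if }d\mid h,\\[2mm] 0&\text{otherwise.}\end{cases}\]
Put $\beta_n=n\gamma_n/N$. Then $|\beta_n|\leq1$ and $\Delta d\,\gamma_{du}\gamma_{dv}=(W\Delta/w)\,z\,\beta_{du}\beta_{dv}$. Therefore
\begin{equation}\label{eq:offdiagonal}
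\widehat E(h)=\sum_{d\mid h}\ \sum_{0<|w|<W/d}\frac{W\Delta}{w}\sum_{v\leq N}\beta_{dv}\sum_{\substack{u\in\mc S\\(u,v)=1}}\beta_{du}\,zg_h(z)\,e\Big(\frac{-(hw/d)\overline v}{u}\Big).
\end{equation}

Choose $\xi_h$ of modulus $1$ with $|\widehat E(h)|=\xi_h\widehat E(h)$. Multiply \eqref{eq:offdiagonal} by $\xi_h$, sum over $h\in\mc B$, and fix $d$ and $w$. As $h$ runs over the multiples of $d$ in $\mc B$, the integers $c=-hw/d$ are distinct and satisfy $0<|c|\leq N^3$. By Lemma \ref{lem:bohr} their number is $Z\ll N^{1/5}W^{-4}$, so $Z\leq N^{1/5}$ for large $q$. Since $z$ is a monotonic function of $v$, the weights
\[f_{u,c}(v)=\xi_h\beta_{du}\,zg_h(z)\]
have supremum norm and total variation $O(1)$. Theorem \ref{thm:kloos} thus bounds the sum over $v,u,h$ by $O(N^{2+\eps}W^{-2})$. For each $w$ there are at most $W/|w|$ values of $d$, and so
\[\sum_{h\in\mc B}|\widehat E(h)|\ll\sum_{w\neq0}\frac{W}{|w|}\cdot\frac{W\Delta}{|w|}\cdot\frac{N^{2+\eps}}{W^2}\ll\Delta N^{2+\eps}=WN^\eps.\]
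This establishes \eqref{eq:goal}, and with it Theorems \ref{thm:variance} and \ref{thm:main}. \qed

\end{document}
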